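\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\codim}{codim}

\title{Numerators and poles of Segre zeta functions}
\author{Claude}
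\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a dilation $t\mapsto qt$, which rational functions
are Segre zeta functions of ideals generated by forms of prescribed
degrees. They are parametrized by the rational points of a simplex, and
all of them are realized by monomial ideals. Away from the boundary of
the simplex no dilation is needed for series with integer coefficients;
this gives the asymptotic number of Segre zeta functions in large degrees.

Two further classifications follow, again up to dilation. The two smallest
degrees in a minimal homogeneous reduction always give poles of the
expected order, while the orders at all other degrees are arbitrary
within the known upper bounds. This answers a question of Aluffi. If the
degrees are not prescribed, Segre zeta functions are characterized by a
log-concavity property of a Borel transform.
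\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a field $k$. Unless we say otherwise, ideals in this paper are
homogeneous, nonzero, and proper. Given an ideal
$I\subseteq k[x_0,\dots,x_n]$ and $N\ge n$, the generators of $I$ define a
subscheme $Z_N\subseteq\Pbb^N$. Aluffi's {\em Segre zeta function\/} is the
series $\zeta_I(t)\in\Zbb[[t]]$ such that the Segre class $s(Z_N,\Pbb^N)$
pushes forward to $\zeta_I(H)\cap[\Pbb^N]$ for every $N\ge n$, where $H$ is
the hyperplane class. According to the main theorem of~\cite{A17}, if $I$
is generated by forms of degrees $d_0,\dots,d_r$, then
\begin{equation}\label{eq:aluffi}
\zeta_I(t)=\frac{P(t)}{(1+d_0t)\cdots(1+d_rt)}\quad,
\end{equation}
where the polynomial $P$ has nonnegative coefficients, vanishes to order
$\codim I$ at $0$, and has leading term $d_0\cdots d_r\,t^{r+1}$.

More has since been learned about the numerator. Aluffi expressed $\zeta_I$
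as an integral over a Newton--Okounkov body~\cite{A21}, and proved that the
coefficients of the numerator of $1-\zeta_I$ form a log-concave sequence
with no internal zeros~\cite{A24}. Cid-Ruiz extended rationality and
log-concavity to several ideals~\cite{CR1}, and showed that $\zeta_I$
detects integral dependence~\cite{CR2}. A relative version
of~\eqref{eq:aluffi} is due to Jorgenson~\cite{J}. The restrictions on $P$
obtained in this work are necessary conditions. We give a stronger
condition, which is also sufficient if we allow a {\em dilation,\/} that is,
if we may replace $t$ by $qt$ and each $d_i$ by $qd_i$ for a positive
integer~$q$.

\begin{theorem*}
Let $d_0\ge\cdots\ge d_r$ be positive integers.
\begin{enumerate}
\item If $I$ is generated by nonzero forms of degrees $d_0,\dots,d_r$, then
there are unique rational numbers
\[
0\le\kappa_0\le\kappa_1\le\cdots\le\kappa_r=d_r
\]
such that $\zeta_I(t)$ equals
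\begin{equation}\label{eq:main}
\Phi_{d,\kappa}(t):=\sum_{i=0}^r
\frac{(d_0-\kappa_0)\cdots(d_{i-1}-\kappa_{i-1})\,\kappa_i\,t^{i+1}}
{(1+d_0t)\cdots(1+d_it)}\quad.
\end{equation}
\item Conversely, let $0\le\kappa_0\le\cdots\le\kappa_r=d_r$ be rational
numbers with common denominator $q$. Then $\Phi_{d,\kappa}(qt)$ is the Segre
zeta function of the ideal generated by the monomials
$x^{q\kappa_i}y_i^{q(d_i-\kappa_i)}$, $i=0,\dots,r$, whose degrees are
$qd_0,\dots,qd_r$.
\end{enumerate}
\end{theorem*}

We call the numbers $\kappa_i$ {\em slopes.\/} By~(2), every restriction on
the numerator in~\eqref{eq:aluffi} that is invariant under dilation follows
from~(1). Nonnegativity and log-concavity are such restrictions, and
Example~\ref{ex:stronger} shows that (1) is strictly stronger. The theorem
has three complements.

First, the dilation is usually unnecessary. Suppose that $k$ is infinite,
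that $\Phi_{d,\kappa}\in\Zbb[[t]]$, and that
$\kappa_i-\kappa_{i-1}\ge2^{i+2}d_0^{1-1/i}$ for $2\le i\le r$. Then
$\Phi_{d,\kappa}$ itself is the Segre zeta function of an ideal generated
in degrees $d_0,\dots,d_r$ (Theorem~\ref{thm:exact}). In degrees
$qd_0,\dots,qd_r$, the proportion of the integral series allowed by~(1) that
do occur therefore tends to $1$ as $q\to\infty$
(Corollary~\ref{cor:count}). Some of them do not occur
(Example~\ref{ex:needed}), and we do not determine the exact list in fixed
degrees.

Second, we determine the possible poles. Let $d_0\ge\cdots\ge d_r$, $r\ge1$,
be the degree sequence of a minimal homogeneous reduction of $I$. Every
pole of $\zeta_I$ is one of the numbers $-1/d_i$, and Aluffi asked how far
the converse holds \cite[\S6, (1)]{A17}. For $k$ infinite, we prove that the
denominator $Q_I$ of $\zeta_I$ in lowest terms satisfies
\[
\prod_{d_i\le d_{r-1}}(1+d_it)\ \Big|\ Q_I(t)\ \Big|\ \prod_{i=0}^r(1+d_it)\quad,
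\]
and that up to dilation every polynomial between these bounds occurs
(Theorem~\ref{thm:poles}).

Third, we characterize Segre zeta functions up to dilation without reference
to generators (Theorem~\ref{thm:all}). The main condition is that the
Borel transform of $1-\zeta_I$ is either an exponential, or a positive
function whose logarithm has negative second derivative on $(0,\infty)$.

When all the $d_i$ are equal, the main theorem comes down to known facts.
The products $\prod_{j<i}(d_j-\kappa_j)$ are then the projective degrees of a
rational map (cf.~\cite[\S6.1]{A17}), part~(1) is their log-concavity, due to
Khovanskii and Teissier, and the monomials in part~(2) correspond to the
simplices used by Huh in \cite[Theorem~21]{Huh}. For unequal degrees the
relevant divisors on the blow-up of $I$ need not be nef. We use generic
residual schemes in the manner of St\"uckrad and Vogel, whose relation with
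Segre classes is due to van Gastel~\cite{vG}; see also~\cite{CR2}. The point
is that these schemes remain irreducible on the blow-up if the generators
are taken in order of {\em decreasing\/} degree.

Formal properties of slopes are collected in~\S\ref{sec:slopes}. Part~(1) of
the main theorem is proven in~\S\ref{sec:residual}, and part~(2)
in~\S\ref{sec:realize}, together with the results without dilation. Poles
are treated in~\S\ref{sec:poles}, and unrestricted degrees
in~\S\ref{sec:all}. Examples and a remaining problem are
in~\S\ref{sec:ex}.

\section{Slopes}\label{sec:slopes}

A series $\Phi(t)\in\Rbb[[t]]$ corresponds to a linear functional $\Lambda$
on $\Rbb[z]$ by the rule
\[
1-\Phi(t)=\sum_{j\ge0}\Lambda(z^j)(-t)^j=\Lambda\left(\frac1{1+zt}\right)\quad.
\]
We write $\Lambda_I$ for the functional of $\zeta_I$. For the unit ideal we
set $\zeta_{(1)}=0$, so that $\Lambda_{(1)}$ is evaluation at $0$.

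Let $d=(d_0\ge\cdots\ge d_r)$ be a sequence of positive real numbers, and put
\[
p_i(z)=\prod_{j<i}(d_j-z)\quad,\qquad c_i=\Lambda(p_i)\qquad(0\le i\le r+1)\quad.
\]
We say that $\Phi$, or $\Lambda$, is {\em of type $d$\/} if $\Lambda(1)=1$ and
$\Lambda$ vanishes on the ideal $(p_{r+1})$.

\begin{lemma}\label{lem:type}
If $\Phi$ is of type $d$, then
\begin{equation}\label{eq:newton}
1-\Phi(t)=\sum_{i=0}^r\frac{c_i\,t^i}{(1+d_0t)\cdots(1+d_it)}\quad,
\end{equation}
and $c_1,\dots,c_r$ may be prescribed arbitrarily. The series of type $d$ are
exactly the functions $P(t)/\prod_i(1+d_it)$, where $P$ is a polynomial with
$P(0)=0$ and leading term $d_0\cdots d_r\,t^{r+1}$.
\end{lemma}

\begin{proof}
Iterate the identity
\[
\frac1{1+zt}=\frac1{1+d_it}+\frac{(d_i-z)t}{1+d_it}\cdot\frac1{1+zt}
\]
for $i=0,\dots,r$, and apply $\Lambda$. This gives~\eqref{eq:newton}. Since
$p_0,\dots,p_r$ is a basis of $\Rbb[z]/(p_{r+1})$, the series of type $d$ form
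an affine space with coordinates $c_1,\dots,c_r$. By~\eqref{eq:newton} it is
contained in the stated affine space of functions, which also has
dimension~$r$.
\end{proof}

\begin{defin}
A {\em sequence of slopes\/} for $d$ is a sequence of real numbers
$0\le\kappa_0\le\cdots\le\kappa_r=d_r$. We define $\Phi_{d,\kappa}$
by~\eqref{eq:main}.
\qede\end{defin}

Equivalently, $\Phi_{d,\kappa}$ is the series of type $d$ with
\begin{equation}\label{eq:ci}
c_i=\prod_{j<i}(d_j-\kappa_j)\quad.
\end{equation}
Indeed, put $T_i=c_it^i/\prod_{j<i}(1+d_jt)$ with these $c_i$. The $i$-th
terms of~\eqref{eq:main} and~\eqref{eq:newton} add up to $T_i-T_{i+1}$, while
$T_0=1$ and $T_{r+1}=0$.

The slopes are determined by $d$ and $\Phi_{d,\kappa}$. If $c_i\ne0$, then
$\kappa_i=d_i-c_{i+1}/c_i$. If $c_i=0$, then $\kappa_j=d_j\ge d_r$ for some
$j<i$, so $\kappa_i=d_r$. In particular, the slopes are rational if $d$ and
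the coefficients of $\Phi_{d,\kappa}$ are. Note also that
$\Phi_{qd,q\kappa}(t)=\Phi_{d,\kappa}(qt)$.

For any functional $\Lambda$, set
\[
\Delta(\varphi)=\Lambda(z\varphi)^2-\Lambda(\varphi)\,\Lambda(z^2\varphi)\quad.
\]
This expression does not change if the factors $z$, $z^2$ are replaced by
$a-z$, $(a-z)^2$ for a constant $a$. Whenever $c_i\ne0$, put
\begin{equation}\label{eq:kappa}
\kappa_i=\frac{\Lambda(zp_i)}{c_i}=d_i-\frac{c_{i+1}}{c_i}\quad.
\end{equation}
Substituting $p_{i+1}=(d_i-z)p_i$, we find that
\begin{equation}\label{eq:gap}
\kappa_{i+1}-\kappa_i=\frac{\Delta(p_i)}{c_ic_{i+1}}
\qquad\text{if $c_ic_{i+1}\ne0$}\quad.
\end{equation}
Since $c_{r+1}=0$ for a functional of type $d$, this proves the following
criterion.

\begin{lemma}\label{lem:crit}
Let $\Phi$ be of type $d$. Assume that $\Lambda(z)\ge0$, that
$\Lambda(p_i)>0$ for $i\le r$, and that $\Delta(p_i)\ge0$ for $i<r$. Then
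$\Phi=\Phi_{d,\kappa}$ for a sequence of slopes $\kappa$. If moreover
$\Delta(p_{r-1})>0$, then $\kappa_{r-1}<d_r$.\qed
\end{lemma}

\section{Generic residual schemes}\label{sec:residual}

Let $I=(f_0,\dots,f_r)$, where the $f_i$ are nonzero forms of degrees
$d_0\ge\cdots\ge d_r$, and let $\Lambda=\Lambda_I$. Choose
$N\ge\max(n,2r+2)$. Let $\pi:B\to\Pbb^N$ be the blow-up along $Z_N$, with
exceptional divisor $E$. By \cite[Corollary~4.2.2]{F},
\begin{equation}\label{eq:moments}
\Lambda(z^j)=\int_BE^jH^{N-j}\qquad(j\le N)\quad.
\end{equation}
Dividing $f_j$ by the equation of $E$ gives a nonzero section $s_j$ of
$\cO(d_jH-E)$. These sections have no common zeros, so
$\prod_j(d_jH-E)\cap[B]=0$. As $N$ is arbitrarily large, $\Lambda$ is of
type~$d$, in agreement with~\eqref{eq:aluffi}.

For $0\le i\le r$, let $A_i$ be the affine space of tuples
$(a_{jl})_{j<i\le l\le r}$, where $a_{jl}$ is a form of degree $d_j-d_l\ge0$
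in $x_0,\dots,x_N$. Define $\cX_i\subseteq B\times A_i$ by the equations
\begin{equation}\label{eq:resid}
s_j+\sum_{l\ge i}a_{jl}s_l=0\qquad(j<i)\quad.
\end{equation}
Let $K$ be the function field of $A_i$, and let $X_i\subseteq B_K$ be the
generic fiber of $\cX_i\to A_i$.

\begin{lemma}\label{lem:resid}
The equations~\eqref{eq:resid} locally form a regular sequence along $X_i$,
and
\[
[X_i]=\prod_{j<i}(d_jH-E)\cap[B_K]\quad.
\]
The sections $s_i,\dots,s_r$ have no common zeros on $X_i$. If $X_i$ is
nonempty, then it is integral of dimension $N-i$, and its generic point lies
over the generic point of $B$.
\end{lemma}

\begin{proof}
Let $U\subseteq B$ be the nonempty open set where $s_i,\dots,s_r$ do not all
vanish. At a point of $\cX_i$ not lying over $U$, all of $s_0,\dots,s_r$
would vanish by~\eqref{eq:resid}. So $\cX_i$ lies over $U$. Since the bundles
$\cO(d_j-d_l)$ are globally generated, the map of vector bundles
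\[
U\times A_i\to\bigoplus_{j<i}\cO(d_jH-E)|_U\quad,\qquad
(a_{jl})\mapsto\Big(\sum_{l\ge i}a_{jl}s_l\Big)_{j<i}
\]
is surjective. Locally on $U$, the equations~\eqref{eq:resid} are therefore
$i$ members of a system of affine coordinates on the fibers. Thus they form
a regular sequence, and $\cX_i$ is an affine bundle over $U$. In particular,
$\cX_i$ is integral and dominates $B$. These properties pass to the generic
fiber if it is nonempty. The formula for $[X_i]$ follows from
\cite[Proposition~14.1]{F}.
\end{proof}

We use the Hodge index theorem in the following form. If $X$ is an integral
projective scheme of dimension $m\ge2$ over a field, and $H$, $L$ are globally
generated divisor classes on $X$, then
\begin{equation}\label{eq:hodge}
(H^{m-1}L)^2\ge(H^m)(H^{m-2}L^2)\quad.
\end{equation}
Over an algebraically closed field of any characteristic, see
\cite[\S1.6.A]{L}. The general case follows, because the components of $X$ over
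the algebraic closure are conjugate, and so have the same multiplicities and
intersection numbers.

\begin{proof}[Proof of the main theorem, part (1)]
By~\eqref{eq:moments} and Lemma~\ref{lem:resid},
\[
\Lambda(z^jp_i)=\int_{X_i}E^jH^{N-i-j}\qquad(j=0,1,2)\quad.
\]
If $X_i$ is empty, it follows that $c_i=c_{i+1}=0$.

Assume that $X_i$ is nonempty. Then $\pi$ maps $X_i$ birationally onto its
image in $\Pbb^N_K$, and $c_i>0$ is the degree of this image. Both $E$ and the
divisor of $s_r$ restrict to effective Cartier divisors on $X_i$. Their
degrees with respect to $H$ are $\Lambda(zp_i)$ and $d_rc_i-\Lambda(zp_i)$.
Therefore the number $\kappa_i$ in~\eqref{eq:kappa} satisfies
$0\le\kappa_i\le d_r$. The class $L=d_0H-E$ is globally generated,
and~\eqref{eq:hodge} on $X_i$ says that $\Delta(p_i)\ge0$.

Thus there is an index $h\le r$ such that $c_0,\dots,c_h>0$ and
$c_{h+1}=\cdots=c_{r+1}=0$. By~\eqref{eq:gap},
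$0\le\kappa_0\le\cdots\le\kappa_h\le d_r$. Since $\kappa_h=d_h\ge d_r$, we have
$\kappa_h=d_r$. Put $\kappa_i=d_r$ for $i>h$. Then~\eqref{eq:ci} holds for all
$i$, so $\zeta_I=\Phi_{d,\kappa}$. Uniqueness and rationality of the slopes
were noted in~\S\ref{sec:slopes}.
\end{proof}

Equality in the last of the inequalities has an algebraic consequence. Recall
that $J\subseteq I$ is a {\em reduction\/} of $I$ if $JI^m=I^{m+1}$ for some
$m$. Equivalently, the generators of $J$, viewed as sections of $\cO(1)$ on
the blow-up of affine space along $I$, have no common zeros.

\begin{prop}\label{prop:strict}
Assume that $k$ is infinite, $r\ge1$, and $\kappa_{r-1}=d_r$. Then $I$ has a
reduction generated by at most $r$ forms.
\end{prop}

\begin{proof}
We claim that $s_r$ has no zeros on $X_{r-1}$. We may assume that $X_{r-1}$ is
nonempty, of dimension $m$. Let $X$ be its normalization, and let $Y$ be the
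normalization of its image in $\Pbb^N_K$. The morphism $X\to Y$ is proper and
birational, hence an isomorphism over the complement of a closed set of
codimension $\ge2$. The divisor of $s_r$ on $X$ has degree
$c_{r-1}(d_r-\kappa_{r-1})=0$ with respect to $H$, so its image in $Y$ has
dimension $\le m-2$. The rational section $f_{r-1}/f_r=s_{r-1}/s_r$ of
$\cO_Y(d_{r-1}-d_r)$ is then regular in codimension $1$, hence regular.
Pulling back to $X$, we see that $s_{r-1}$ vanishes wherever $s_r$ does. The
claim follows from Lemma~\ref{lem:resid}.

Since $B$ is proper and $k$ is infinite, there is a $k$-point $(a_{jl})$ of
$A_{r-1}$ over which $\cX_{r-1}$ does not meet the zeros of $s_r$. Let
$S=k[x_0,\dots,x_N]$, and let $J\subseteq IS$ be generated by the $r$ forms
\[
f_r\quad,\qquad f_j+a_{j,r-1}f_{r-1}+a_{jr}f_r\quad(j<r-1)\quad.
\]
The blow-up of $\Abb^{N+1}$ along $IS$ is a subvariety of
$\Abb^{N+1}\times\Pbb^r$ of dimension $N+1$, and away from the origin it is
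the pull-back of $B$. The common zeros of the corresponding $r$ sections of
$\cO(1)$ thus lie in $\{0\}\times\Pbb^r$. If there were any, they would form
a set of dimension at least $N+1-r>r$, which is impossible. Hence $J$ is a
reduction of $IS$. Setting $x_{n+1}=\cdots=x_N=0$ gives the required
reduction of $I$.
\end{proof}

\section{Realizing a sequence of slopes}\label{sec:realize}

Both constructions in this section rest on one computation. Let $N\ge2r+2$,
and let $J\subseteq k[x_0,\dots,x_N]$ be an ideal, possibly the unit ideal.
Let $B'$ be the blow-up of $\Pbb^N$ along $J$, with exceptional divisor $E'$.
Let $b_0,\dots,b_r\in J$ be nonzero forms of degrees
$\lambda_0,\dots,\lambda_r$, and let $\sigma_j$ be the section of
$\cO(\lambda_jH-E')$ defined by $b_j$.

\begin{lemma}\label{lem:nest}
Let $m_0\,|\,m_1\,|\cdots|\,m_r$ be nonzero forms such that the products
$f_i=m_ib_i$ have degrees $d_0\ge\cdots\ge d_r>0$, and let
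$I=(f_0,\dots,f_r)$. Assume that for each $i\le r$, the common zeros of
$\sigma_0,\dots,\sigma_{i-1}$ and of the pull-back of $f_r$ have codimension at
least $i+1$ in $B'$. Then
\[
\Lambda_I(p_i)=\Lambda_J\Big(\prod_{j<i}(\lambda_j-z)\Big)\qquad(0\le i\le r)\quad.
\]
\end{lemma}

\begin{proof}
With notation as in~\S\ref{sec:residual}, consider the equations
\[
\sigma_j+\sum_{l\ge i}a_{jl}\,\frac{m_l}{m_j}\,\sigma_l=0\qquad(j<i)
\]
on $B'\times A_i$. Let $W\subseteq B'_K$ be the generic fiber of their
zero-scheme. Specializing to $a_{jl}=0$ and using semicontinuity of fiber
dimension for proper morphisms, we see that $W\cap\{f_r=0\}$ has codimension
at least $i+1$. Every component of $W$ has codimension at most $i$, so every
component meets the open set $\{f_r\ne0\}$.

On this open set both blow-ups are isomorphisms, and the $m_j$ do not vanish.
The equations of $W$ agree there with~\eqref{eq:resid} up to units; in
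particular they form a regular sequence. By \cite[Proposition~14.1]{F}, it
follows that $[W]=\prod_{j<i}(\lambda_jH-E')\cap[B'_K]$. The open set is also
dense in $X_i$, by Lemma~\ref{lem:resid}. Hence $[W]$ and $[X_i]$ have the same
push-forward to $\Pbb^N_K$. Taking degrees gives the statement.
\end{proof}

If $d$ and the slopes $\kappa$ are integers, let
\[
I_{d,\kappa}=\big(x^{\kappa_0}y_0^{d_0-\kappa_0},\ \dots,\
x^{\kappa_{r-1}}y_{r-1}^{d_{r-1}-\kappa_{r-1}},\ x^{d_r}\big)
\subseteq k[x,y_0,\dots,y_{r-1}]\quad.
\]
Part (2) of the main theorem is the first assertion of the next result,
applied to $qd$ and $q\kappa$.

\begin{prop}\label{prop:mono}
The Segre zeta function of $I_{d,\kappa}$ is $\Phi_{d,\kappa}$. If $r\ge1$ and
$\kappa_{r-1}<d_r$, then the given generators are minimal, and $I_{d,\kappa}$ has
no homogeneous reduction other than itself.
\end{prop}

\begin{proof}
After adjoining variables, apply Lemma~\ref{lem:nest} with $J=(1)$,
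$m_i=x^{\kappa_i}$, $b_i=y_i^{d_i-\kappa_i}$ for $i<r$, and $b_r=1$. The common
zeros in the hypothesis lie in $\{x=y_0=\cdots=y_{i-1}=0\}$, so the lemma
applies and gives~\eqref{eq:ci}.

Let $\kappa_{r-1}<d_r$, write $I=I_{d,\kappa}$, and let $\fm$ be the irrelevant
ideal. The generators $f_i$ have linearly independent exponent vectors, so
they are algebraically independent. Give $x$ weight $1$ and $y_i$ weight
$(d_r-\kappa_i)/(d_i-\kappa_i)>0$. Then all the $f_i$ have the same weight, and
therefore $\bigoplus_mI^m/\fm I^m\cong k[f_0,\dots,f_r]$ is a polynomial ring in
$r+1$ variables. The image in $I/\fm I$ of a homogeneous reduction generates an
ideal of finite colength in this ring, so it is all of $I/\fm I$. By Nakayama's
lemma, the reduction equals $I$.
\end{proof}

The slopes of an ideal need not be integers. The natural integrality condition
is that $\Phi_{d,\kappa}\in\Zbb[[t]]$, or equivalently that the
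numbers~\eqref{eq:ci} be integers. A suitable ideal $J$ in
Lemma~\ref{lem:nest} can account for the fractional parts of the slopes,
provided the slopes are not too close to one another.

\begin{theorem}\label{thm:exact}
Assume that $k$ is infinite. Let $d_0\ge\cdots\ge d_r$ be positive integers, and
let $\kappa$ be a sequence of slopes such that $\Phi_{d,\kappa}\in\Zbb[[t]]$ and
\[
\kappa_i-\kappa_{i-1}\ge2^{i+2}\,d_0^{1-1/i}\qquad(2\le i\le r)\quad.
\]
Then $\Phi_{d,\kappa}$ is the Segre zeta function of an ideal generated by nonzero
forms of degrees $d_0,\dots,d_r$.
\end{theorem}

\begin{lemma}\label{lem:adjust}
Let $J$ be an ideal generated in a single degree $\delta$, possibly the unit
ideal, and let $l\ge1$, $M\ge0$ be integers. Then there is an ideal $J'$ in more
variables, generated in a single degree $\le\delta+2^{l+1}M^{1/l}$, such that
\[
\zeta_{J'}(t)\equiv\zeta_J(t)+Mt^l\mod t^{l+1}\quad.
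\]
\end{lemma}

\begin{proof}
If $M=0$, take $J'=J$. Otherwise, consider the effect of multiplying $J$ by
$(y_1,\dots,y_l)^a$, where the $y_j$ are new variables. Outside a closed set of
codimension $>l$, the scheme defined by the product is the disjoint union of the
schemes defined by the factors. Segre classes commute with restriction to open
sets, and the second factor has codimension $l$ and multiplicity $a^l$. So this
operation adds $a^lt^l$ to the zeta function modulo $t^{l+1}$, and it adds $a$ to
the degree of the generators.

Write $M=\sum_{s=0}^Sn_s2^{ls}$ with $0\le n_s<2^l$ and $n_S\ne0$. For each $s$,
perform the operation $n_s$ times with $a=2^s$. The degree increases by
$\sum_sn_s2^s\le2^{l+1+S}\le2^{l+1}M^{1/l}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $r\le1$ the slopes are integers, and Proposition~\ref{prop:mono} applies. Let
$r\ge2$. The numbers $c_0,\dots,c_r$ of~\eqref{eq:ci} are integers with
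$0<c_i\le d_0^i$. Put $\beta_i=\sum_{l=2}^i2^{l+1}d_0^{1-1/l}$. Then $\beta_1=0$, and
$\beta_i\le\kappa_i-\kappa_{i-1}$ for $1\le i\le r$.

By induction on $i=1,\dots,r$ we construct an ideal $J_i$, possibly the unit
ideal, and integers $\lambda_0,\dots,\lambda_{i-1}$, with the following
properties. Here $P_h=\prod_{j<h}(\lambda_j-z)$ and $\kappa'_j=d_j-\lambda_j$.
\begin{itemize}
\item $J_i$ is generated in a single degree $\delta_i\le\beta_i$;
\item $\Lambda_{J_i}(P_h)=c_h$ for $h\le i$;
\item $0\le\kappa'_0\le\cdots\le\kappa'_{i-1}$, and $\kappa'_j\le\kappa_j$ for $j<i$.
\end{itemize}
The last property implies that $\lambda_j\ge d_r-\kappa_{r-1}\ge\beta_r$. For $i=1$,
take $J_1=(1)$ and $\lambda_0=c_1$.

Suppose that the data have been constructed for some $i<r$, and let
$v=\Lambda_{J_i}(zP_i)\in\Zbb$. On the blow-up of $J_i$, the exceptional divisor
$E'$ is effective, and the classes $\delta_iH-E'$ and $\lambda_jH-E'$ are globally
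generated. Intersecting $E'$ and $\delta_iH-E'$ with $\prod_{j<i}(\lambda_jH-E')$
and a power of $H$ gives $0\le v\le\delta_ic_i$. Set
\[
\lambda_i=\left\lceil\frac{c_{i+1}+v}{c_i}\right\rceil\quad,\qquad
M=\lambda_ic_i-v-c_{i+1}\quad.
\]
Then $0\le M<c_i\le d_0^i$ and $\Lambda_{J_i}(P_{i+1})=c_{i+1}+M$. Since
$c_{i+1}/c_i=d_i-\kappa_i$, we also have
\[
\kappa_i\ge\kappa'_i>\kappa_i-\delta_i-1\ge\kappa_{i-1}-1\ge\kappa'_{i-1}-1\quad,
\]
so $\kappa'_i\ge\kappa'_{i-1}$. Let $J_{i+1}$ be obtained from $J_i$ by
Lemma~\ref{lem:adjust} with $l=i+1$. Its degree is at most $\beta_{i+1}$. The value
of the functional on $(-z)^h$ is unchanged for $h\le i$, and drops by $M$ for
$h=i+1$. This completes the induction.

Now view $J=J_r$ in $k[x_0,\dots,x_N]$ with $N\ge2r+2$. Let $m_i=x_0^{\kappa'_i}$ for
$i<r$, let $m_r=m_{r-1}$, and put $\lambda_r=d_r-\kappa'_{r-1}$. All the $\lambda_j$
are at least $\delta_r$, so the forms of degree $\lambda_j$ in $J$ give a linear
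system without base points on $B'$. Choose any nonzero $b_r\in J$ of degree
$\lambda_r$, and then successively general $b_0,\dots,b_{r-1}\in J$ of degrees
$\lambda_0,\dots,\lambda_{r-1}$. The hypothesis of Lemma~\ref{lem:nest} holds, and
$m_ib_i$ has degree $d_i$. The resulting ideal $I$ satisfies $\Lambda_I(p_i)=c_i$ for
$i\le r$, so $\zeta_I=\Phi_{d,\kappa}$ by~\eqref{eq:newton}.
\end{proof}

\begin{corol}\label{cor:count}
Assume that $k$ is infinite, and fix positive integers $d_0\ge\cdots\ge d_r$ with
$r\ge1$. As $q\to\infty$, the number of distinct Segre zeta functions of ideals
generated by nonzero forms of degrees $qd_0,\dots,qd_r$, in any number of
variables, is asymptotic to
\[
q^{r(r+1)/2}\int_{0\le\kappa_0\le\cdots\le\kappa_{r-1}\le d_r}\
\prod_{i=0}^{r-1}(d_i-\kappa_i)^{r-1-i}\,d\kappa_0\cdots d\kappa_{r-1}\quad.
\]
The same holds for the number of series $\Phi_{qd,q\kappa}$ with integer
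coefficients.
\end{corol}

\begin{proof}
The map $(\kappa_0,\dots,\kappa_{r-1})\mapsto(c_1,\dots,c_r)$ given by~\eqref{eq:ci} is
injective on the simplex of slopes, with Jacobian $\pm c_0\cdots c_{r-1}$. Its image
is Jordan measurable, and its volume is the stated integral. The series
$\Phi_{qd,q\kappa}$ has integer coefficients exactly when $c_i\in q^{-i}\Zbb$ for all
$i$. Counting lattice points gives the last assertion, and hence the upper bound in
the first. For fixed $\theta>0$ and large $q$, Theorem~\ref{thm:exact} applies to all
such series with $\kappa_i-\kappa_{i-1}\ge\theta$ for every $i$. Counting these in the
same way and letting $\theta\to0$ gives the lower bound.
\end{proof}

\section{Poles}\label{sec:poles}

Let $Q_I(t)$ be the denominator of $\zeta_I(t)$ in lowest terms, normalized by
$Q_I(0)=1$. A {\em minimal homogeneous reduction\/} of $I$ is a homogeneous reduction
that is minimal under inclusion. Its {\em degree sequence\/} lists the degrees of a
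minimal set of homogeneous generators. If this sequence has a single term $d_0$, then
$Q_I(t)=1+d_0t$. The other cases are covered by the following result.

\begin{theorem}\label{thm:poles}
Assume that $k$ is infinite, and let $d_0\ge\cdots\ge d_r$ be positive integers, with
$r\ge1$.
\begin{enumerate}
\item If $d$ is the degree sequence of a minimal homogeneous reduction of $I$, then
$Q=Q_I$ satisfies
\begin{equation}\label{eq:between}
\prod_{d_i\le d_{r-1}}(1+d_it)\ \Big|\ Q(t)\ \Big|\ \prod_{i=0}^r(1+d_it)\quad.
\end{equation}
\item Conversely, let $Q$ satisfy~\eqref{eq:between}, with $Q(0)=1$. Then for some
$q\ge1$ there is a monomial ideal $I$ that is its own minimal homogeneous reduction,
has degree sequence $qd$, and satisfies $Q_I(t)=Q(qt)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:poles} (1)]
Passing to a reduction does not change $\zeta_I$ \cite[\S5]{A17}, so we may assume that
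$I$ is itself minimal. The second divisibility is~\eqref{eq:aluffi}. By
Proposition~\ref{prop:strict} we have $\kappa_{r-1}<d_r$, and hence $c_0,\dots,c_r>0$.

In~\eqref{eq:newton}, the last term is the only one whose pole at $-1/d_r$ has order
equal to the multiplicity of $d_r$ in $d$. So $\zeta_I$ has a pole of that order. If
$d_{r-1}>d_r$, only the last two terms can have a pole of the full order at
$-1/d_{r-1}$. Their sum is
\[
\frac{c_{r-1}t^{r-1}\big(1+(d_{r-1}+d_r-\kappa_{r-1})t\big)}{(1+d_0t)\cdots(1+d_rt)}\quad,
\]
and its numerator does not vanish at $-1/d_{r-1}$, since $\kappa_{r-1}\ne d_r$.
\end{proof}

For the converse we need to produce functionals with given poles that satisfy
Lemma~\ref{lem:crit}. By the Chinese remainder theorem, a functional vanishing on
$(p_{r+1})$ has a unique expression
\begin{equation}\label{eq:local}
\Lambda(\varphi)=\sum_\rho\ \sum_{m<\nu_\rho}\alpha_{\rho,m}\,(-1)^m\varphi^{(m)}(\rho)\quad,
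\end{equation}
where the {\em order\/} $\nu_\rho$ is at most the multiplicity of $\rho$ in $d$, and
$\alpha_\rho:=\alpha_{\rho,\nu_\rho-1}$ is nonzero if $\nu_\rho>0$. The {\em support\/} of
$\Lambda$ is the set of $\rho$ with $\nu_\rho>0$. Taking $\varphi=1/(1+zt)$ shows that
$\nu_\rho$ is the order of the pole of $\Phi$ at $-1/\rho$. We use~\eqref{eq:local} to
extend $\Lambda$ and $\Delta$ to functions that are smooth near the support.

For $0\le\eps\le1/(2d_0)$, $u\ge0$, and $0\le z\le d_0$, put
\[
\ell(z)=-\frac{\log(1-\eps z)}\eps\quad,\qquad w(z)=w_{\eps,u}(z)=e^{-u\ell(z)}\quad,
\]
with $\ell(z)=z$ if $\eps=0$. Thus $w_{0,u}=e^{-uz}$ and $w_{\eps,j\eps}=(1-\eps z)^j$.
Only $\eps=0$ is needed in this section; the general case is used in~\S\ref{sec:all}.

\begin{lemma}\label{lem:asym}
Let $\Lambda\ne0$ be as in~\eqref{eq:local}. Let $a$ be the smallest point of its
support, and $b$ the next one if there is one. As $u\to\infty$, uniformly in $\eps$,
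\[
\Lambda(w)\sim\alpha_a\,(u\ell'(a))^{\nu_a-1}w(a)\quad,\qquad
\Lambda(zw)\sim a\,\Lambda(w)\quad.
\]
If $\sum_\rho\nu_\rho\ge2$, then moreover
\[
\Delta(w)\sim
\begin{cases}
(\nu_a-1)\,\alpha_a^2\,(u\ell'(a))^{2\nu_a-4}\,w(a)^2&\text{if $\nu_a\ge2$,}\\
-\alpha_a\alpha_b\,(b-a)^2\,(u\ell'(b))^{\nu_b-1}\,w(a)w(b)&\text{if $\nu_a=1$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
We have $1\le\ell'\le2$, and each higher derivative of $\ell$ is bounded uniformly in
$\eps$. Hence
\[
(-1)^mw^{(m)}(\rho)=\big((u\ell'(\rho))^m+O(u^{m-1})\big)\,w(\rho)\quad,
\]
and $w(\rho')/w(\rho)\le e^{-u(\rho'-\rho)}$ for $\rho'>\rho$. This gives the first two
formulas.

Put $\xi=a-z$, so that $\Delta(w)=\Lambda(\xi w)^2-\Lambda(w)\Lambda(\xi^2w)$. Assume first
that $m=\nu_a-1\ge1$. By the Leibniz rule, for $j=0,1,2$,
\[
\Lambda(\xi^jw)=\alpha_a\,w(a)\left(j!\binom mj(u\ell'(a))^{m-j}+O(u^{m-j-1})\right)\quad.
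\]
The formula for $\Delta(w)$ follows, as $m^2-m(m-1)=m$. If $\nu_a=1$, the point $a$ does
not contribute to $\Lambda(\xi^jw)$ for $j=1,2$, so
\[
\Lambda(\xi^jw)\sim\alpha_b\,(a-b)^j\,(u\ell'(b))^{\nu_b-1}w(b)\quad.
\]
Then $\Lambda(\xi w)^2$ is negligible compared with $\Lambda(w)\Lambda(\xi^2w)$, and the last
formula follows.
\end{proof}

So if $\sum_\rho\nu_\rho\ge2$, the numbers $\Lambda(w)$ and $\Delta(w)$ are both positive
for large $u$ exactly when
\begin{equation}\label{eq:sign}
\alpha_a>0\quad,\quad\text{and either $\nu_a\ge2$ or $\alpha_b<0$}\quad.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $r\ge1$, and let $\Lambda$ vanish on $(p_{r+1})$. Assume that $\nu_\rho$ equals the
multiplicity of $\rho$ in $d$ for all $\rho\le d_{r-1}$, and that~\eqref{eq:sign} holds.
Then there is $u_0>0$ such that for all $u\ge u_0$ and $0\le\eps\le1/(2d_0)$,
\[
\Lambda(zw)>0\quad,\qquad\Lambda(p_iw)>0\quad(i\le r)\quad,\qquad
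\Delta(p_iw)>0\quad(i<r)\quad.
\]
\end{lemma}

\begin{proof}
Let $\Lambda_i(\varphi)=\Lambda(p_i\varphi)$, and consider the passage from $\Lambda_i$ to
$\Lambda_{i+1}$ at a point $\rho$ of the support. If $\rho\ne d_i$, the order is unchanged
and $\alpha_\rho$ is multiplied by $d_i-\rho$. If $\rho=d_i$, the order drops by one, and if
it remains positive then $\alpha_\rho$ is multiplied by the new order.

For $\rho\le d_{r-1}$, the order of $\Lambda_i$ at $\rho$ is therefore the number of
$j\ge i$ with $d_j=\rho$. Since $d_0,\dots,d_{r-1}\ge\rho$, the sign of $\alpha_\rho$ is
preserved for as long as this order is positive. It follows that for $i<r$ the two
smallest points of the support of $\Lambda_i$, counted with their orders, are still
$d_r$ and $d_{r-1}$, and that $\Lambda_i$ satisfies~\eqref{eq:sign}. Likewise, $\Lambda_r$ is a
positive multiple of evaluation at $d_r$. Now apply Lemma~\ref{lem:asym} to each
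$\Lambda_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles} (2)]
Write $Q=\prod_\rho(1+\rho t)^{\nu_\rho}$. Choose a functional $\Lambda$ with these orders
that satisfies~\eqref{eq:sign}. By~\eqref{eq:between}, Lemma~\ref{lem:tail} applies. For
large $u$, the functional
\[
\varphi\mapsto\Lambda(e^{-uz}\varphi)/\Lambda(e^{-uz})
\]
is then of type $d$, has the same orders $\nu_\rho$, and satisfies all the inequalities of
Lemma~\ref{lem:crit} strictly. These properties persist under small changes of its
coefficients $\alpha_{\rho,m}$ that preserve the relation $\sum_\rho\alpha_{\rho,0}=1$. We may
therefore take the coefficients to be rational. By Lemma~\ref{lem:crit}, we obtain
rational slopes $\kappa$ with $\kappa_{r-1}<d_r$ such that $\Phi_{d,\kappa}$ has denominator
$Q$ in lowest terms. Let $q$ be a common denominator of the slopes. By
Proposition~\ref{prop:mono}, the ideal $I_{qd,q\kappa}$ has the required properties.
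\end{proof}

\section{Unrestricted degrees}\label{sec:all}

Theorem~\ref{thm:poles} shows that an ideal may need generators whose degrees are
invisible in its zeta function. To decide whether a rational function is a Segre zeta
function, one must then allow any number of such generators. The answer is given in terms
of a Borel transform. If $\Phi(t)=\sum_{j\ge1}a_jt^j$ is a rational function, let
\[
g(u)=1-\sum_{j\ge1}a_j\frac{u^j}{j!}\quad.
\]
This is an entire function. If $\Phi$ is of type $d$ for some $d$, then
$g(u)=\Lambda(e^{-uz})$.

\begin{theorem}\label{thm:all}
Let $\Phi\in\Qbb(t)$, with $\Phi(0)=0$. Then $\Phi(qt)$ is the Segre zeta function of an
ideal for some integer $q\ge1$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] $\Phi(\infty)=1$, and the poles of $\Phi$ are negative rational numbers.
\item[(b)] $g'(0)\le0$, and $g(u)>0$ for all $u\ge0$.
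\item[(c)] Either $(\log g)''$ vanishes identically, or it is negative for all $u>0$.
\end{enumerate}
In this case the ideal may be chosen to be monomial.
\end{theorem}

\begin{remark}
In probabilistic language, $\Phi_{d,\kappa}(1/s)$ is the Laplace transform of a Coxian
distribution with nondecreasing absorption rates $\kappa_i$, and $g$ is its survival
function. Two ideas in the proof come from that subject. The passage from a log-concave
sequence to a log-concave survival function is as in~\cite{EMP}. The device of adjoining
many copies of one large rate is familiar from the characterization of phase-type
distributions \cite{OC,HT}, where it is used to obtain nonnegative coefficients. Here we
also need it to give monotone slopes.
\qede\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The conditions are invariant under dilation, so for necessity we may assume that
$\Phi=\zeta_I$. Then (a) follows from~\eqref{eq:aluffi}. Choose an integer $D$ larger than
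the degrees of a set of generators, and let $m_i=\Lambda((D-z)^i)$. We may adjoin to the
generators any number of redundant ones of degree $D$. Part~(1) of the main theorem then
shows that all $m_i$ are positive, and that the ratios $\lambda_i=m_{i+1}/m_i$ satisfy
$D\ge\lambda_0\ge\lambda_1\ge\cdots$. Put
\[
G(u)=e^{Du}g(u)=\sum_im_i\frac{u^i}{i!}\quad.
\]
Then $G>0$ on $[0,\infty)$ and $g'(0)=\lambda_0-D\le0$, which gives (b). Further,
\[
u\,(GG''-G'^2)=\sum_{i<j}(j-i)(\lambda_j-\lambda_i)\,m_im_j\frac{u^{i+j}}{i!\,j!}\quad.
\]
This is zero if the $\lambda_i$ are all equal, and negative for $u>0$ otherwise. So (c)
holds.

Conversely, assume (a), (b), (c). Write the denominator of $\Phi$ in lowest terms as
$\prod_{i=0}^r(1+d_it)$, with $d_0\ge\cdots\ge d_r>0$ rational. By Lemma~\ref{lem:type}, $\Phi$
is of type $d$. If $r=0$, then $\Phi=d_0t/(1+d_0t)$, and a principal ideal will do. Let
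$r\ge1$. Then $g$ is not an exponential, so
\begin{equation}\label{eq:pos}
\Lambda(w_{0,u})=g(u)>0\quad,\qquad\Delta(w_{0,u})=g'(u)^2-g(u)g''(u)>0\qquad(u>0)\quad.
\end{equation}
By Lemma~\ref{lem:asym}, $\Lambda$ satisfies~\eqref{eq:sign}. Let $u_0$ be given by
Lemma~\ref{lem:tail}.

For an integer $D\ge2d_0$, put $\eps=1/D$ and $R=\lceil u_0D\rceil$, and let $\tilde d$ be the
sequence consisting of $R$ copies of $D$ followed by $d$. Then $\Phi$ is also of type
$\tilde d$. We will show that Lemma~\ref{lem:crit} applies to $\tilde d$ if $D$ is large. This
gives $\Phi=\Phi_{\tilde d,\kappa}$ with $\tilde d$ and $\kappa$ rational, and
Proposition~\ref{prop:mono} then concludes the proof.

We have $\Lambda(z)=-g'(0)\ge0$. Up to positive factors, the polynomials attached to
$\tilde d$ are $w_{\eps,j\eps}$ for $j<R$, followed by $p_i\,w_{\eps,R\eps}$ for $i\le r$. The
latter satisfy the required inequalities by Lemma~\ref{lem:tail}. It remains to prove that
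\begin{equation}\label{eq:goal}
\Lambda(w_{\eps,j\eps})>0\quad,\qquad\Delta(w_{\eps,j\eps})\ge0
\end{equation}
for all integers $j$ with $0\le j\eps\le u_0$. Both $\Lambda(w_{\eps,u})$ and
$\Delta(w_{\eps,u})$ are continuous in $(\eps,u)$. For any fixed $\delta>0$, compactness
and~\eqref{eq:pos} therefore give~\eqref{eq:goal} in the range $\delta\le j\eps\le u_0$, once
$D$ is large. So it suffices to find $\delta>0$, independent of $D$, such
that~\eqref{eq:goal} holds for $j\eps\le\delta$ and all large $D$.

Let $\tau=\Lambda(z)$, $\xi=\tau-z$, and $\mu_l=\Lambda(\xi^l)$. Then $\mu_0=1$, $\mu_1=0$, and
by~\eqref{eq:local} there is a constant $C$ with $|\mu_l|\le C^l$ for all $l$. Since
$e^{\tau u}g(u)=\sum_l\mu_lu^l/l!$ is not constant, there is a least $h\ge2$ with
$\mu_h\ne0$. The expansion of $(\log g)''$ at $0$ begins with $\mu_hu^{h-2}/(h-2)!$, so
$\mu_h<0$ by~(c).

Assume $D\ge2\tau$, and put $\eta=1/(D-\tau)\le2\eps$. Then $w_{\eps,j\eps}$ is a positive
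multiple of $\varphi=(1+\eta\xi)^j$. For $j\eps\le\delta$ we have
\[
\Lambda(\varphi)=\sum_l\binom jl\eta^l\mu_l\ge2-e^{2C\delta}\quad.
\]
Using $\binom j{h-2+s}\le\binom j{h-2}j^s$, we also have
\[
\Lambda(\xi^2\varphi)=\sum_{l\ge h-2}\binom jl\eta^l\mu_{l+2}
\le\binom j{h-2}\eta^{h-2}\Big(\mu_h+C^h\sum_{s\ge1}(2C\delta)^s\Big)\quad.
\]
If $\delta$ is small enough, depending only on $\Lambda$, these bounds give
$\Lambda(\varphi)>0$ and $\Lambda(\xi^2\varphi)\le0$. Hence
$\Delta(\varphi)=\Lambda(\xi\varphi)^2-\Lambda(\varphi)\Lambda(\xi^2\varphi)\ge0$, as needed.
\end{proof}

\section{Examples and a remaining problem}\label{sec:ex}

\subsection{Numerators}

\begin{example}\label{ex:stronger}
Consider
\[
\Phi(t)=\frac{t^2+2t^3+2t^4}{2(1+t)^4}\quad.
\]
For $d=(2,1,1,1,1)$ we find $(c_0,\dots,c_4)=(1,2,\frac32,1,\frac12)$, and the slopes are
$(0,\frac14,\frac13,\frac12,1)$. Thus $\Phi(12t)$ is the Segre zeta function of
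\[
(y_0^{24},\ x^3y_1^9,\ x^4y_2^8,\ x^6y_3^6,\ x^{12})\quad.
\]
Now take $d=(3,1,1,1,1)$. Over the denominator $(1+3t)(1+t)^4$, the numerator of $\Phi$ has
nonnegative coefficients and the correct leading term. The numerator of $1-\Phi$ is
$1+7t+\frac{35}2t^2+\frac{39}2t^3+9t^4$, which is log-concave. So $\Phi(12t)$ meets the
conditions of \cite{A17} and \cite{A24} recalled in~\S\ref{intro} for the degrees
$(36,12,12,12,12)$. However, $(c_0,\dots,c_4)=(1,3,\frac52,\frac32,1)$, and~\eqref{eq:kappa}
gives $(0,\frac16,\frac25,\frac13,1)$. This sequence is not monotone, so no ideal generated in
degrees $(3q,q,q,q,q)$ has zeta function $\Phi(qt)$, for any $q$.
\qede\end{example}

\begin{example}
The numerator of a Segre zeta function {\em in lowest terms\/} may have a negative
coefficient. Let
\[
\Phi(t)=\frac{t^2-t^3+10t^4}{10(1+t)^4}\quad.
\]
Then $g=e^{-u}G$ with $G=1+u+\frac9{20}u^2+\frac15u^3$, and
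\[
G'^2-GG''=\left(\tfrac1{10}-\tfrac3{10}u+\tfrac{81}{200}u^2\right)
+\tfrac9{25}u^3+\tfrac3{25}u^4\quad.
\]
The quadratic in parentheses has negative discriminant. By Theorem~\ref{thm:all}, a dilation
of $\Phi$ is the Segre zeta function of a monomial ideal.
\qede\end{example}

\subsection{Missing poles}

\begin{example}
Take $d=(4,2,2)$ and $\kappa=(0,1,2)$. By Proposition~\ref{prop:mono}, the ideal
$I=(y_0^4,xy_1,x^2)$ has no proper homogeneous reduction, and
\[
\zeta_I(t)=\frac{4t^2+16t^3}{(1+4t)(1+2t)^2}=\frac{4t^2}{(1+2t)^2}\quad.
\]
The degree $4$ gives no pole, and $\zeta_I$ is also the zeta function of a complete
intersection of two quadrics. By Theorem~\ref{thm:poles}, no pole can be lost with fewer than
three generators when $k$ is infinite.
\qede\end{example}

\begin{example}
The ideal $I'=(x^7,x^5y,x^4y^2,x^2y^5,xy^7)$ of \cite[\S6.2]{A17} has
\[
\zeta_{I'}(t)=\frac{t+57t^2+640t^3+2016t^4}{(1+8t)(1+7t)(1+6t)^2}\quad.
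\]
It is presented there as an instance of cancellation, since it has two generators of degree
$7$. In this case the cancellation is explained by a reduction that is not monomial. Both
$x^7$ and $x^2y^5$ are roots of
\[
T^2-(x^7+x^2y^5)\,T+y^2(x^5y)(x^4y^2)\quad,
\]
so $(xy^7,\,x^7+x^2y^5,\,x^5y,\,x^4y^2)$ is a homogeneous reduction of $I'$. Its degrees
$(8,7,6,6)$ match the denominator, and its slopes are $(1,\frac{38}7,\frac{64}{11},6)$.
\qede\end{example}

\subsection{The role of the dilation}

\begin{example}\label{ex:needed}
Let $m\ge1$ be an integer, and take
\[
d=(m^2+2,\,m,\,m)\quad,\qquad\kappa=\Big(0,\,\frac{m^2+1}{m^2+2},\,m\Big)\quad.
\]
Then $\Phi_{d,\kappa}=(m^2+1)t^2+\cdots$ has integer coefficients. Suppose that it equals
$\zeta_I$ for an ideal $I=(f_0,f_1,f_2)$ generated in degrees $d$. Then $I$ has codimension $2$,
and $m^2+1$ is the sum of the degrees of its components of codimension $2$, weighted by their
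Samuel multiplicities \cite[\S4.3]{F}. If $f_1$ and $f_2$ are coprime, comparison with
$(f_1,f_2)\subseteq I$ shows that this sum is at most $m^2$. If they have a nonconstant common
factor $h$, comparison with the complete intersection $(f_0,h)\supseteq I$ shows that it is at
least $m^2+2$. So there is no such ideal.
\qede\end{example}

Thus the dilation cannot be omitted from part~(2) of the main theorem, even for series with
integer coefficients. In this example $\kappa_2-\kappa_1\sim d_0^{1/2}$ as $m\to\infty$, so for
$r=2$ the exponent in Theorem~\ref{thm:exact} cannot be lowered. We do not know the best
exponents for larger $r$. More generally, it remains to decide which integral series
$\Phi_{d,\kappa}$ outside the range of Theorem~\ref{thm:exact} occur in the degrees $d$
themselves.

\begin{thebibliography}{EMP73}

\bibitem[Alu17]{A17}
P.~Aluffi, {\em The Segre zeta function of an ideal,\/} Adv. Math. {\bf 320} (2017),
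1201--1226; arXiv:1606.03098.

\bibitem[Alu18]{A21}
P.~Aluffi, {\em Newton--Okounkov bodies and Segre classes,\/} arXiv:1809.07344.

\bibitem[Alu24]{A24}
P.~Aluffi, {\em Lorentzian polynomials, Segre classes, and adjoint polynomials of convex
polyhedral cones,\/} Adv. Math. {\bf 437} (2024); arXiv:2304.02043.

\bibitem[CR25a]{CR1}
Y.~Cid-Ruiz, {\em Mixed Segre zeta functions and their log-concavity,\/} arXiv:2507.06424.

\bibitem[CR25b]{CR2}
Y.~Cid-Ruiz, {\em Segre classes and integral dependence,\/} arXiv:2512.08863.

\bibitem[EMP73]{EMP}
J.~D.~Esary, A.~W.~Marshall, and F.~Proschan, {\em Shock models and wear processes,\/}
Ann. Probab. {\bf 1} (1973), 627--649.

\bibitem[Ful84]{F}
W.~Fulton, {\em Intersection theory,\/} Springer, Berlin, 1984.

\bibitem[HT15]{HT}
I.~Horv\'ath and M.~Telek, {\em A constructive proof of the phase-type characterization
theorem,\/} Stoch. Models {\bf 31} (2015), 316--350.

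\bibitem[Huh12]{Huh}
J.~Huh, {\em Milnor numbers of projective hypersurfaces and the chromatic polynomial of
graphs,\/} J. Amer. Math. Soc. {\bf 25} (2012), 907--927.

\bibitem[Jor19]{J}
G.~Jorgenson, {\em A relative Segre zeta function,\/} arXiv:1906.09651.

\bibitem[Laz04]{L}
R.~Lazarsfeld, {\em Positivity in algebraic geometry I,\/} Springer, Berlin, 2004.

\bibitem[O'C90]{OC}
C.~A.~O'Cinneide, {\em Characterization of phase-type distributions,\/} Comm. Statist.
Stochastic Models {\bf 6} (1990), 1--57.

\bibitem[vG91]{vG}
L.~J.~van Gastel, {\em Excess intersections and a correspondence principle,\/} Invent. Math.
{\bf 103} (1991), 197--222.

\end{thebibliography}

\end{document}
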